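\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\rBE}{r_{\mathrm{BE}}}

\title{A short proof of event-triggered exponential stability\\ for skew-adjoint systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Baudouin and Ervedoza on the event-triggered stabilization of skew-adjoint systems by bounded feedback. The proof rests on one Gronwall estimate. Forward in time it gives exponential decay. Backward in time it keeps the state away from zero, which excludes Zeno behavior. No Lyapunov functional and no regularity of the data are needed, so the result holds on the whole state space. Our condition on the triggering parameter is optimal up to a numerical factor. It implies the originally stated condition's conclusion except in one range of parameters, and a counterexample shows that the original explicit constant can fail in that range.
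\end{abstract}

\section{Introduction}

In event-triggered control, the input is kept constant until the measured output has drifted too far from its last sample. One expects a stabilizing feedback to remain stabilizing when the tolerated drift is small, and one must make sure that the updates do not accumulate in finite time (Zeno behavior).

For finite dimensional systems we refer to \cite{Tab}. In infinite dimension, Wakaiki and Sano \cite{WS} treated abstract systems with compact feedback, and the Korteweg--de Vries, wave and Schr\"odinger equations were studied in \cite{KBF,KBT1,KBT2}. Baudouin and Ervedoza \cite{BE} then proved a general theorem for skew-adjoint generators, without compactness. More recently, Baloul, Baudouin, Ervedoza, Liard and Lissy \cite{BBELL} dealt with arbitrary semigroups, observers and rough data. Their threshold contains a strictly positive internal variable, so their results do not cover the purely relative law of \cite{BE} considered here.

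Let us recall the setting of \cite{BE}. The spaces $H$, $U$, $Y$ are Hilbert spaces, real or complex.

\smallskip
\noindent{\bf Assumption 1:} $A:\D(A)\subset H\to H$ is skew-adjoint.

\smallskip
\noindent{\bf Assumption 2:} $B\in\mathcal L(U,H)$, $C\in\mathcal L(H,Y)$ and $K\in\mathcal L(Y,U)$.

\smallskip
\noindent{\bf Assumption 3:} There are $M,\alpha>0$ such that $\|e^{t(A+BKC)}\|\leqslant Me^{-\alpha t}$ for all $t\geqslant0$.

\smallskip
Given $\gamma>0$ and $t_0=0$, the closed loop system is
\begin{equation}\label{sys}
\dot z(t)=Az(t)+BKCz(t_k)\quad\text{for } t\in[t_k,t_{k+1}),\qquad z(0)=z_0,
\end{equation}
with the update law
\begin{equation}\label{law}
t_{k+1}=\sup\big\{t>t_k:\ \|C(z(\tau)-z(t_k))\|\leqslant\gamma\|z(\tau)\|\ \text{ for all }\tau\in[t_k,t)\big\}.
\end{equation}
As in \cite{BE}, solutions are understood in the mild sense, and \eqref{law} is evaluated along the trajectory on which the input stays equal to $KCz(t_k)$. We set $T^*=\lim t_k$ if all the $t_k$ are finite, and $T^*=+\infty$ otherwise.

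The main theorem of \cite{BE}, together with the results leading to it, asserts the following for $z_0\in\D(A)$:
\begin{itemize}
\item the system \eqref{sys}--\eqref{law} has a unique solution on $[0,T^*)$;
\item $T^*=+\infty$;
\item for a radius $r>0$ depending only on the system, the conditions $\gamma<\alpha/r$ and $0<\delta<\alpha-\gamma r$ imply $\|z(t)\|\leqslant C_*e^{-\delta t}\|z_0\|$, with $C_*$ independent of $z_0$.
\end{itemize}
The value given there for $r$ is
\begin{equation}\label{rBE}
\rBE=\|BK\|\sqrt{2\big(1+(\|BKC\|+\alpha)M^2\big)}.
\end{equation}

We prove the three assertions for every $z_0\in H$, with $C_*=M$ and any $r\geqslant M\|BK\|$. This includes $r=\rBE$ whenever
\begin{equation}\label{range}
M^2\big(1-2(\|BKC\|+\alpha)\big)\leqslant2,
\end{equation}
for instance when $\|BKC\|+\alpha\geqslant1/2$ or $M\leqslant\sqrt2$. \emph{Without \eqref{range}, the statement with the value \eqref{rBE} is false in general}, as Proposition~\ref{cex} shows. The change of radius is therefore a necessary correction. Remark~\ref{lyap} shows that we recover every decay rate that the Lyapunov argument of \cite{BE} gives with valid constants.

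The proof in \cite{BE} builds a Lyapunov functional, propagates $\D(A)$ regularity through the updates, and bounds the inter-event times from below. We dispense with these three steps. The state solves the continuously controlled equation with a source of size at most $\gamma\|BK\|\|z\|$, and that equation is reversible. Gronwall's lemma thus bounds $\|z\|$ from above and from below. If the updates accumulated, the state would have a nonzero limit, and near this limit the law \eqref{law} could no longer fire.

The ingredients have precedents. Duhamel's formula combined with Gronwall's lemma is the classical way to perturb a stable semigroup; see \cite{NP} for delayed feedbacks. Duhamel's formula around the closed loop, and a threshold of the form $\alpha/(M\|B\|)$, appear in \cite[Section 4]{WS} for another triggering law, and a similar small-gain condition appears in \cite{BBELL}. Zeno behavior is excluded by a contradiction based on continuity in \cite{KBF}, and by the positivity of the threshold in \cite{BBELL}. The exponential lower bound on the state is in \cite{KBT1,BE}. What we add is the observation that this lower bound, with the existence of a limit at $T^*$, is enough for the law \eqref{law}. Section~\ref{sec2} contains the Gronwall estimate, Section~\ref{sec3} the proof, and Section~\ref{sec4} the examples.

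\section{A two-sided Gronwall estimate}\label{sec2}

Let $(S(t))_{t\in\R}$ be a $C_0$-group on $H$, with generator $\mathcal A$, and let $I$ be an interval. Given $f\in L^\infty_{\rm loc}(I;H)$, a function $z\in\mathcal C(I;H)$ is a mild solution of $\dot z=\mathcal Az+f$ if
\begin{equation}\label{duh}
z(t)=S(t-s)z(s)+\int_s^tS(t-\tau)f(\tau)\,d\tau\qquad\text{for all }s,t\in I .
\end{equation}
No order is imposed on $s$ and $t$.

\begin{lem}\label{gron}
Assume \eqref{duh}, with $\|f\|\leqslant q\|z\|$ on $I$ for some $q\geqslant0$. Let $s,t\in I$, $m>0$ and $\omega\in\R$ be such that $\|S(\sigma)\|\leqslant me^{\omega|\sigma|}$ for all $\sigma$ between $0$ and $t-s$. Then
\[
\|z(t)\|\leqslant m\,e^{(\omega+qm)|t-s|}\|z(s)\|.
\]
\end{lem}

\begin{proof}
Reversing time if necessary, we may assume $t\geqslant s$. By \eqref{duh}, the continuous function $g(\tau)=e^{-\omega(\tau-s)}\|z(\tau)\|$ satisfies
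\[
g(\tau)\leqslant m\|z(s)\|+qm\int_s^\tau g(\sigma)\,d\sigma,\qquad \tau\in[s,t].
\]
Gronwall's lemma gives $g(t)\leqslant me^{qm(t-s)}\|z(s)\|$.
\end{proof}

\section{Stabilization under the triggering law}\label{sec3}

From now on, $F=BKC$ and $S(t)=e^{t(A+F)}$. We use a standard fact: if $A$ is skew-adjoint and $F$ is bounded, then $A$ generates a unitary group, and $A+F$, with domain $\D(A)$, generates a $C_0$-group satisfying
\begin{equation}\label{grp}
\|S(t)\|\leqslant e^{\|F\||t|},\qquad t\in\R .
\end{equation}
This is Stone's theorem followed by the bounded perturbation theorem, applied to $\pm(A+F)$; see \cite[II.3.11, II.3.24, III.1.3]{EN}.

\begin{thm}[Well-posedness]\label{wp}
Under Assumptions 1 and 2, for every $z_0\in H$, the system \eqref{sys}--\eqref{law} has a unique solution $z\in\mathcal C([0,T^*);H)$. It satisfies \eqref{duh} on $[0,T^*)$ with a source $f$ such that $\|f\|\leqslant\gamma\|BK\|\|z\|$. Moreover, with $\kappa=\|F\|+\gamma\|BK\|$,
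\begin{equation}\label{two}
e^{-\kappa t}\|z_0\|\leqslant\|z(t)\|\leqslant e^{\kappa t}\|z_0\|,\qquad t\in[0,T^*).
\end{equation}
\end{thm}

\begin{proof}
Suppose that $t_k<\infty$ and $x=z(t_k)$ have been constructed. The trajectory with held input is the continuous function
\[
z_k(t)=e^{(t-t_k)A}x+\int_0^{t-t_k}e^{\sigma A}Fx\,d\sigma,\qquad t\geqslant t_k .
\]
If $x=0$, then $z_k=0$ and $t_{k+1}=+\infty$. Otherwise the inequality in \eqref{law} is strict at $\tau=t_k$, so $t_{k+1}>t_k$. In both cases $t_{k+1}$ is determined, and $z=z_k$ up to that time. This gives existence and uniqueness by induction. By continuity of $z_k$ and maximality of $t_{k+1}$,
\begin{equation}\label{event}
\|C(z(t_{k+1})-z(t_k))\|=\gamma\|z(t_{k+1})\|\qquad\text{whenever }t_{k+1}<\infty .
\end{equation}

Set $f(t)=BKC(z(t_k)-z(t))$ on $[t_k,t_{k+1})$. The bound on $f$ follows from \eqref{law}. If $x\in\D(A)$, then $z_k$ is a classical solution of $\dot z_k=Az_k+Fx$, so that $\frac d{dt}\big(S(-t)z_k(t)\big)=S(-t)F(x-z_k(t))$. The integrated form of this identity is continuous in $x$, so it holds for all $x\in H$. Adding over consecutive intervals, we get
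\begin{equation}\label{key}
S(-t)z(t)=z_0+\int_0^tS(-\tau)f(\tau)\,d\tau,\qquad t\in[0,T^*),
\end{equation}
which is equivalent to \eqref{duh}. Finally, \eqref{two} is Lemma~\ref{gron} with the bound \eqref{grp}, applied from $0$ to $t$ and from $t$ to $0$.
\end{proof}

\begin{thm}[No Zeno behavior]\label{zeno}
Under Assumptions 1 and 2, $T^*=+\infty$ for every $z_0\in H$.
\end{thm}

\begin{proof}
Suppose $T^*<\infty$, so that $z_0\neq0$. By \eqref{two}, $f$ is bounded on $[0,T^*)$. The right-hand side of \eqref{key} therefore converges as $t\to T^*$, and by strong continuity of $S$, $z(t)$ converges to some $z_*\in H$. Letting $k\to\infty$ in \eqref{event} gives $0=\gamma\|z_*\|$. This contradicts the lower bound in \eqref{two}.
\end{proof}

\begin{thm}[Exponential stability]\label{main}
Under Assumptions 1, 2 and 3, for every $\gamma>0$ and $z_0\in H$, the solution of \eqref{sys}--\eqref{law} is global and satisfies
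\begin{equation}\label{decay}
\|z(t)\|\leqslant Me^{-(\alpha-\gamma M\|BK\|)t}\|z_0\|,\qquad t\geqslant0 .
\end{equation}
In particular, if $r\geqslant M\|BK\|$, $\gamma<\alpha/r$ and $0<\delta\leqslant\alpha-\gamma r$, then $\|z(t)\|\leqslant Me^{-\delta t}\|z_0\|$ for all $t\geqslant 0$. Under \eqref{range}, one may take $r=\rBE$.
\end{thm}

\begin{proof}
By Theorems~\ref{wp} and~\ref{zeno}, Lemma~\ref{gron} applies on $[0,\infty)$ with $s=0$, $m=M$, $\omega=-\alpha$ and $q=\gamma\|BK\|$. This is \eqref{decay}. Condition \eqref{range} is a rewriting of $2(1+(\|BKC\|+\alpha)M^2)\geqslant M^2$, so it gives $\rBE\geqslant M\|BK\|$.
\end{proof}

The proof is now complete. The next two remarks are not used in it.

\begin{rem}\label{lyap}
The argument of \cite{BE} uses a functional $V$ such that
\[
C_1\|x\|^2\leqslant V(x)\leqslant C_2\|x\|^2,\qquad V(S(t)x)\leqslant e^{-2\beta t}V(x),\qquad \|\nabla V(x)\|\leqslant C_0\sqrt{V(x)},
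\]
and obtains the decay rate $\beta-\gamma\|BK\|C_0/(2\sqrt{C_1})$. Integrating the third inequality along the segment $[0,x]$ gives $\sqrt{V(x)}\leqslant C_0\|x\|/2$. Hence Assumption 3 holds with the pair $\big(C_0/(2\sqrt{C_1}),\beta\big)$ in place of $(M,\alpha)$. For this pair, \eqref{decay} gives exactly the same rate.
\end{rem}

\begin{rem}
Only the reversibility of $e^{tA}$ matters. The proofs apply to any $C_0$-group on a Banach space, up to the constants in \eqref{grp} and \eqref{two}. They do not extend to all semigroups: for the left shift on $L^2(0,\infty)$, with $C=I$ and $K=0$, the state can vanish in finite time and the updates can then accumulate \cite[Section 3]{WS}.
\end{rem}

\section{Examples}\label{sec4}

\paragraph{Transport, wave and dispersive equations.}
Theorem~\ref{main} applies to the systems of \cite[Section 4]{BE}, now for all data of finite energy. For the family of transport equations considered there, $M=e^{1/2}$, $\alpha=1/2$ and $\|BK\|=\|BKC\|=1$. We obtain exponential stability for $\gamma<e^{-1/2}/2\approx0.30$, whereas $\alpha/\rBE\approx0.16$.

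\paragraph{A system whose control is never updated.}
Replacing $(A,B)$ by $(\varepsilon A,\varepsilon B)$ only changes the unit of time in \eqref{sys}--\eqref{law}. It leaves $\alpha/(M\|BK\|)$ unchanged, but $\alpha/\rBE$ tends to a limit independent of $M$ as $\varepsilon\to0$. The next example exploits this.

\begin{prop}\label{cex}
Let $L\geqslant2$, $\varepsilon>0$ and $H=U=Y=\mathbb C^2$, which may be viewed as $\R^4$. Set
\[
A=i\varepsilon L\,I,\qquad B=\varepsilon I,\qquad K=-I,\qquad C=\begin{pmatrix}1&-L\\0&1\end{pmatrix}.
\]
Assumptions 1, 2 and 3 hold with $M=L$ and $\alpha=\varepsilon/2$. If
\[
\gamma\geqslant\frac3L=\frac{6\alpha}{M\|BK\|},
\]
the solution of \eqref{sys}--\eqref{law} with $z_0=(L,1)$ satisfies $\|z(t)\|\geqslant L$ for all $t\geqslant0$. For $L=20$, $\varepsilon=10^{-4}$ and $\gamma=3/20$, this happens although $\gamma<\alpha/\rBE$.
\end{prop}

\begin{proof}
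Assumptions 1 and 2 are clear, and $\|BK\|=\varepsilon$. With $s=\varepsilon t\geqslant0$,
\[
S(t)=e^{(iL-1)s}\begin{pmatrix}1&Ls\\0&1\end{pmatrix},\qquad
\|S(t)\|\leqslant(1+Ls)e^{-s}\leqslant L\big(\tfrac12+s\big)e^{-s}\leqslant Le^{-s/2},
\]
since $e^{s/2}-\frac12-s\geqslant(s-2)^2/8\geqslant0$. This is Assumption 3.

We have $BKCz_0=(0,-\varepsilon)$, so the trajectory with held input is
\[
z(t)=z_0+(e^{iLs}-1)v,\qquad v=(L,\,1+i/L).
\]
Its first component is $Le^{iLs}$, whence $\|z(t)\|\geqslant L$. On the other hand $Cv=(-i,\,1+i/L)$, so
\[
\|C(z(t)-z_0)\|\leqslant2\sqrt{2+L^{-2}}\leqslant3\leqslant\gamma\|z(t)\|,\qquad t\geqslant0 .
\]
Therefore $t_1=+\infty$, and this trajectory is the solution for all times.

For the numerical values, $\|BKC\|\leqslant\varepsilon(1+L)$ gives $(\|BKC\|+\alpha)M^2\leqslant0.86$. Hence $\rBE<2\varepsilon$ and $\alpha/\rBE>1/4>\gamma$.
\end{proof}

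Thus the condition $\gamma<\alpha/(M\|BK\|)$ is optimal up to a factor of at most $6$, and the radius \eqref{rBE} is not valid for all systems. The discrepancy comes from the gradient estimate in \cite[Section 2]{BE}. There, the squared norm of $\int_0^\infty e^{2\beta s}S(s)^*S(s)z_0\,ds$ is bounded by the integral of the squared norm, which is not legitimate on a half-line. The Cauchy--Schwarz inequality repairs that step at the cost of a factor $1/(2(\alpha-\beta))$. The qualitative theorem of \cite{BE} is therefore unaffected, and the repaired rate is covered by Remark~\ref{lyap}.

\section{Conclusion}

The bounds needed for the absence of Zeno behavior and for exponential decay all come from the identity \eqref{key} and Gronwall's lemma. This removes the Lyapunov functional and the regularity analysis from the proof, extends the theorem from $\D(A)$ to $H$, and gives the radius $M\|BK\|$.

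The argument for Zeno behavior is qualitative. It gives no lower bound on the inter-event times; for data in $\D(A)$, such a bound on finite time windows is proved in \cite{BE}. We also leave open the best numerical constant, between $1$ and $6$, in the condition on $\gamma M\|BK\|/\alpha$.

\end{document}
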